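\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tk}{\tilde k}
\newcommand{\Ai}{A_{\rm init}}
\newcommand{\As}{A_{\rm same}}
\newcommand{\Ao}{A_{\rm opp}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\title{Well-posedness for the quasi-linear wave equation with Preisach hysteresis: the role of convexity}
\author{Claude}
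\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional hyperbolic system
\[u_t+\F(u)_t=v_x+f,\qquad v_t=u_x,\]
where $\F$ is a Preisach operator. Solutions were constructed by Krej\v{c}\'i for convex hysteresis loops and, in a weaker sense, by Visintin in general. We address their uniqueness and regularity.

For Lipschitz data we prove that a Lipschitz solution exists for a positive time, and that it is the only weak solution. The gradient cannot blow up while $u$ stays in a range where the loops are strictly convex, which gives global well-posedness there. If instead an ascending branch is somewhere strictly concave, a Lipschitz solution can break down and have uncountably many weak continuations. In the convex case we also obtain well-posedness for $H^1$ data.
\end{abstract}

\section*{Introduction}

In \cite{BM2} Bagagiolo and Moreti solve the scalar conservation law $u_t+w_t+u_x=0$, where $w$ is the output of a Preisach operator with constant density. In that equation all waves travel in one direction, and uniqueness comes from an $L^1$ contraction. Plane electromagnetic waves in a ferromagnet and longitudinal waves in an elastoplastic rod travel in both directions. They are described by the system
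\begin{equation}\label{eq:P}
\begin{cases}
u_t+w_t=v_x+f,\qquad v_t=u_x &\text{in }\Omega_T:=(0,1)\times(0,T),\\
w(x,\cdot)=\F[u(x,\cdot),\xi_0(x,\cdot)] &\text{for a.e. }x,\\
u(0,t)=u(1,t)=0 &\text{in }(0,T),\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x)&\text{in }(0,1),
\end{cases}
\end{equation}
that is, by the wave equation $(u+w)_{tt}-u_{xx}=f_t$. Here $\F$ is a Preisach operator with a general density and $\xi_0$ is its initial memory.

There are two existence theories for this equation. Krej\v{c}\'i \cite{K89,K93,K96} discovered that convex hysteresis loops yield a second order energy inequality, and used it to construct $H^1$ solutions. Visintin \cite{V02} constructed weak solutions without convexity, writing the hysteresis relation as a constraint together with an energy inequality; the same device is used in \cite{BM2}. Uniqueness is known for the Prandtl--Ishlinskii operators, which are monotone \cite{K88,K96}, and among self-similar solutions of the Riemann problem in the convex range \cite{K08}. A general Preisach operator is not monotone, and the scalar $L^1$ argument does not apply to systems. To our knowledge, uniqueness for \eqref{eq:P} has remained open in both theories, even for small smooth data.

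Our main results are the following.
\begin{enumerate}[a)]
\item For Lipschitz data there is a local Lipschitz solution, and every weak solution coincides with it. No convexity is needed.
\item If the loops are strictly convex for inputs in $[-a,a]$, this solution stays Lipschitz and unique for as long as $|u|$ stays away from $a$. It is global under an explicit bound on the $H^1$ norm of the data, however steep they are (Theorem \ref{teo:main}).
\item If the curvature of a branch has the wrong sign at one point, there are Lipschitz data with uncountably many weak solutions, all with $|u|<a$ (Theorem \ref{teo:non}).
\item In the convex case the problem is also well posed for $H^1$ data satisfying the same bound, in the class $u_t\in L^\infty_xL^2_t$ (Theorem \ref{teo:H1}).
\end{enumerate}
Thus convexity of the loops decides whether \eqref{eq:P} is well posed. We do not treat the borderline case of a curvature which vanishes without changing sign, nor several space dimensions.

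The core of the paper is the Lipschitz estimate in b). Its proof has to overcome three difficulties.
\begin{enumerate}[i)]
\item The wave speed $1/s$ jumps whenever the input reverses or a minor loop closes. We show that the quantities $u_x\pm s\,u_t$ nevertheless relax, along characteristics, towards the space derivative of the memory. We build a time discretization which keeps this structure exactly.
\item The relaxation gives a maximum principle only for Prandtl--Ishlinskii operators. In general a loop of width $r$ may amplify the gradient by a factor $1+O(r)$. We bound the gradients stored at the reversal points by one integrable function of $x$, and deduce that $u_t$ is exponentially integrable in time, uniformly in $x$.
\item The amplification can be repeated many times. By the previous bound, a small loop of width $r$ lasts a time at least of order $r/|\log r|$. This delay is just enough to exclude blow-up.
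\end{enumerate}

First order equations with hysteresis are studied in \cite{V05,BM1,BM2} and, with a convex flux, by Goatin and Moreti \cite{GM}. For hysteresis operators in general we refer to \cite{V94,K96}. Some of our tools are classical. The gradient variables in i) are analogues of those of Lax \cite{La}. The first half of Lemma \ref{lem:L3} is a discrete form of Krej\v{c}\'i's inequality. Lemma \ref{lem:side} is in the spirit of sidewise energy estimates for strings. Theorem \ref{teo:ws} adapts the relative entropy method of Dafermos and DiPerna \cite{Da,Di}.

Section \ref{S1} describes the Preisach operator and its memory, and Section \ref{S2} the notions of solution. Section \ref{S3} introduces the discretization, and Section \ref{S4} proves the Lipschitz estimate and existence. Uniqueness and non-uniqueness are the subjects of Sections \ref{S5} and \ref{S6}. Section \ref{S7} deals with $H^1$ data. Appendix \ref{A} states the two quoted results that we use.

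\numberwithin{equation}{section}

\section{The Preisach operator and its memory}\label{S1}

We label the Relay with thresholds $\rho_1=y-r$ and $\rho_2=y+r$ by the point $\rho=(r,y)$ of the half-plane $\PP=\{r>0\}$. We fix $a>0$ and the triangle $\T=\{r\ge0,\ r+|y|\le a\}$. Throughout the paper the density $\psi$ satisfies
\begin{equation}\tag{H}
\begin{gathered}
\psi\ge0\text{ is measurable and bounded, with bounded support,}\\
\text{and its restriction to }\T\text{ is }C^1\text{ and strictly positive.}
\end{gathered}
\end{equation}
We put $d\nu=\frac12\psi\,dr\,dy$. The operator of \cite{BM2} has $\psi=4$ on $\T$ and $\psi=0$ elsewhere. Densities independent of $y$ give Prandtl--Ishlinskii operators.

A \emph{memory curve} is a $1$-Lipschitz function $\xi:[0,\infty)\to\R$ with compact support. We denote by $\Lambda_a$ the set of those vanishing on $[a,\infty)$; their graphs over $[0,a]$ lie in $\T$. A memory curve determines the states of the Relays and the output:
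\[
z_\xi(r,y)=\sgn(\xi(r)-y),\qquad W(\xi)=\int_\PP z_\xi\,d\nu=W(0)+\int_0^\infty\!\!\int_0^{\xi(r)}\psi\,dy\,dr .
\]
The current input is $\xi(0)$. If the input moves monotonically to the value $u$, the curve becomes
\[
(P_u\xi)(r)=\min\{u+r,\max\{u-r,\xi(r)\}\}.
\]
This rule extends to continuous inputs (Proposition \ref{prop:play}). If $\xi(t,\cdot)$ is the curve generated from $\xi_0$ by the input $u$, then $\F[u,\xi_0](t):=W(\xi(t,\cdot))$.

For a direction $\sigma=\pm1$ and $(r,y)\in\T$ we define
\begin{gather*}
S_\sigma(u,r)=\Big(1+\int_0^r\psi(r',u-\sigma r')\,dr'\Big)^{1/2},\qquad
k_\sigma(r,y)=\frac{\psi(r,y)}{2S_\sigma(y+\sigma r,r)},\\
\K_\sigma(r,y)=\psi(r,y)+2\sigma\int_0^r\psi_y\big(r',y+\sigma(r-r')\big)\,dr' .
\end{gather*}
Note that $\partial_rS_\sigma(u,r)=k_\sigma(r,u-\sigma r)$. On the branch leaving the reversal point $y-\sigma r$, the first and second derivatives of $u+w$ with respect to $u$, at $u=y+\sigma r$, are $S_\sigma(u,r)^2$ and $\sigma\K_\sigma(r,y)/2$.

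\begin{defi}
The loops are \emph{strictly convex} in $[-a,a]$ if
\begin{equation}\tag{C}
\K_+>0\quad\text{and}\quad\K_->0\quad\text{on }\T .
\end{equation}
\end{defi}

This says that ascending branches are strictly convex and descending ones strictly concave. Since $\K_\sigma=\psi+O(r)$, condition (C) always holds after decreasing $a$.

Given $\xi\in\Lambda_a$ and $\sigma$, we set, for $0\le r\le a$,
\begin{equation}\label{eq:branch}
\eta(r)=\xi(r)+\sigma r,\quad s(r)=S_\sigma(\eta(r),r),\quad k(r)=k_\sigma(r,\xi(r)),\quad \tk(r)=s'(r).
\end{equation}
Thus $\eta(r)$ is the input value at which $\xi(r)$ starts to move, and $0\le\sigma\eta'\le2$. Along the branch we have $d(u+w)=s^2\,d\eta$.

\begin{lem}\label{lem:k}
There are $c,C>0$, depending only on $\psi$ and $a$, such that
\[
1\le s\le C,\qquad c\le k_\pm\le C,\qquad |k_+-k_-|\le Cr,\qquad|\tk-k|\le Cr|\eta'|.
\]
If {\rm(C)} holds, then also $\tk\ge c$.
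\end{lem}
\begin{proof}
We have $1\le S_\sigma\le1+Cr$, $|\partial_uS_\sigma|\le Cr$ and $\tk=k+\eta'\partial_uS_\sigma$. The last identity can be written as $2s\tk=(1-|\eta'|/2)\psi+(|\eta'|/2)\K_\sigma$, evaluated at $(r,\xi(r))$.
\end{proof}

We next study how the memory depends on a parameter $x\in[0,1]$. Let $\xi^0(x,\cdot)\in\Lambda_a$ be Lipschitz in $x$, uniformly in $r$, and let $u^0=\xi^0(\cdot,0)$. Let $u^1,\dots,u^N:[0,1]\to[-a,a]$ be Lipschitz and $h>0$. Put
\[
\xi^n=P_{u^n}\xi^{n-1},\qquad p^n=\frac{u^n-u^{n-1}}h,\qquad\sigma^n=\sgn p^n,\qquad q^n=u^n_x,\qquad\mu^n=\xi^n_x .
\]
At step $n$, the symbols $\eta,s,k,\tk$ refer to \eqref{eq:branch} with $\xi=\xi^{n-1}$ and $\sigma=\sigma^n$. If $p^n\ne0$, let $R^n\in(0,a]$ be any solution of $\eta(R^n)=u^n$. If $p^n=0$, let $R^n=0$. We also put $R^0=0$, with $\sigma^0$ arbitrary. Then
\begin{equation}\label{eq:update}
\xi^n=u^n-\sigma^nr\ \text{ for }r\le R^n,\qquad \xi^n=\xi^{n-1}\ \text{ for }r\ge R^n .
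\end{equation}
We say that step $n$ \emph{engages} $r$ if $r<R^n$. The step is a \emph{continuation} if $\sigma^n\sigma^{n-1}=1$, and a \emph{turn} otherwise. In a continuation $\eta=u^{n-1}$ on $[0,R^{n-1}]$, so $R^n>R^{n-1}$. We define
\[
A^n=(R^{n-1},R^n)\ \text{ in a continuation},\qquad A^n=(0,R^n)\ \text{ in a turn},
\]
and split $A^n$ in three parts. The set $\Ai^n$ consists of the points not engaged by any earlier step. For any other $r\in A^n$, let $m<n$ be the last step which engaged it. Then $r\in\As^n$ if $\sigma^m=\sigma^n$, and $r\in\Ao^n$ if $\sigma^m=-\sigma^n$. All these notions depend on $x$.

\begin{lem}\label{lem:mem}
For a.e.\ $x$ the following hold, up to null sets in $r$.
\begin{enumerate}[i)]
\item $\mu^n=q^n$ on $(0,R^n)$ and $\mu^n=\mu^{n-1}$ on $(R^n,a)$. The sets $\Ai^n$ are pairwise disjoint, and $\mu^{n-1}=\mu^0$ on $\Ai^n$.
\item $\int_{A^n}|\eta'|\,dr=h|p^n|$, with $\eta'=0$ on $\As^n$ and $|\eta'|=2$ on $\Ao^n$. In particular $|\Ao^n|\le h|p^n|/2\le|A^n|$.
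\item Let $r\in\Ao^n$ be last engaged at step $m$. Then $\mu^{n-1}(r)=q^m$ and $|u^n-u^m|\ge2r$. Moreover a.e.\ $r'\in(0,r)$ belongs to some $\Ao^l$, $m<l\le n$, with $\mu^{l-1}(r')=q^m$.
\end{enumerate}
\end{lem}
\begin{proof}
Two Lipschitz functions have the same derivatives a.e.\ on the set where they agree. Hence i), ii) and $\mu^{n-1}(r)=q^m$ follow from \eqref{eq:update}.

For the rest of iii), suppose $\sigma^n=1$; the other case is symmetric. For $m\le i<n$ we have $\xi^i(r)=u^m+r$. This gives $u^i\ge u^m$, and $u^n\ge\eta(r)=u^m+2r$. Given $r'<r$, let $l$ be the first step after $m$ which engages $r'$ with $\sigma^l=1$. Then $l\le n$ and $r'\in\Ao^l$. A step $i$ with $m<i<l$ can engage $r'$ only downwards. In that case $u^i+r'=\xi^i(r')\le\xi^m(r')=u^m+r'$, so $u^i=u^m$, and $q^i=q^m$ for a.e.\ such $x$. Therefore $\mu^{l-1}(r')=q^m$.
\end{proof}

\section{Weak formulation of the problem}\label{S2}

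We always assume that $f,f_t\in L^\infty(\Omega_T)$ for every $T$. We call the data \emph{Lipschitz} if $v_0$ and $\xi_0=\xi_0(x,r)$ are Lipschitz and, for some $a_0<a$,
\begin{equation}\label{eq:data}
\xi_0(x,\cdot)\in\Lambda_{a_0},\qquad u_0=\xi_0(\cdot,0),\qquad u_0(0)=u_0(1)=0.
\end{equation}
We write $z_0=z_{\xi_0}$ and $w_0=W(\xi_0)$, and we denote by $\|\cdot\|_p$ the norm of $L^p(0,1)$. The next definition is Visintin's formulation \cite{V02}, written for the first order system; compare \cite[Section 3]{BM2}.

\begin{defi}\label{def:weak}
Let $u,v\in L^\infty(0,T;L^2(0,1))$. Let $z(x,t;\rho)\in[-1,1]$ be measurable and locally of bounded variation in $t\in[0,T)$, with $z(x,0;\rho)=z_0(x;\rho)$. Put $w=\int_\PP z\,d\nu$. The triple $(u,v,z)$ is a \emph{weak solution} of \eqref{eq:P} if:
\begin{enumerate}[i)]
\item for all Lipschitz $\phi,\chi$ vanishing at $t=T$, with $\phi=0$ at $x=0,1$,
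\begin{gather*}
\iint_{\Omega_T}\big[(u+w)\phi_t-v\phi_x+f\phi\big]+\int_0^1(u_0+w_0)\phi(x,0)\,dx=0,\\
\iint_{\Omega_T}\big[v\chi_t-u\chi_x\big]+\int_0^1v_0\chi(x,0)\,dx=0;
\end{gather*}
\item $(z-1)(u-\rho_2)\ge0$ and $(z+1)(u-\rho_1)\ge0$, a.e.\ with respect to $dx\,dt\,d\nu$;
\item for a.e.\ $t$, with $\Psi_\rho(z;t)=y\,(z(t)-z(0))+r\Var_{[0,t]}z$,
\begin{equation}\label{eq:energy}
\frac12\int_0^1(u^2+v^2)(t)\,dx+\int_0^1\!\!\int_\PP\Psi_\rho(z;t)\,d\nu\,dx\le\frac12\int_0^1(u_0^2+v_0^2)\,dx+\iint_{\Omega_t}fu .
\end{equation}
\end{enumerate}
A \emph{strong solution} is a pair $u,v\in H^1(\Omega_T)$ satisfying \eqref{eq:P} a.e., with the initial and boundary values taken as traces. It is a \emph{Lipschitz solution} if $u$ and $v$ are Lipschitz.
\end{defi}

\begin{rmk}
The quantity $\Psi_\rho$ is $\rho_2$ times the positive variation of $z$ minus $\rho_1$ times its negative variation. A strong solution is a weak solution with $z=z_\xi$. Indeed, by \eqref{eq:play} and the area formula,
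\[
\int_0^tuw_t\,dt'=\int_0^t\!\!\int_0^\infty\psi(r,\xi)(\xi\xi_t+r|\xi_t|)\,dr\,dt'=\int_\PP\Psi_\rho(z;t)\,d\nu ,
\]
so \eqref{eq:energy} holds with equality.
\end{rmk}

\section{The time-discrete problem}\label{S3}

Fix Lipschitz data, $T>0$ and $a_1\in(a_0,a)$. From now on $c,C$ may depend on these and on $f$, but not on $h$, on $n$, or on the exponent $j$ below.

We start from $u^0=u_0$, $v^0=v_0$, $\xi^0=\xi_0$ and
\[
p^0=\pi^0=b^0=v_0'+f(\cdot,0),\qquad s^0=1,\qquad\sigma^0=\sgn p^0 .
\]
Let $f^n=f(\cdot,nh)$ and $g^n=(f^n-f^{n-1})/h$. With the notation of Section \ref{S1}, put
\[
s^n=s(R^n),\qquad\pi^n=\frac1h\int_0^{R^n}s\,d\eta,\qquad b^n=s^n\pi^n ,
\]
with $s^n=1$ and $\pi^n=0$ where $p^n=0$. The numbers $p^n,\pi^n,b^n$ have the same sign, and $|p^n|\le|\pi^n|\le|b^n|\le C|p^n|$. We determine $u^n$ and $R^n$ by
\begin{equation}\label{eq:scheme}
hq^n_x=b^n-b^{n-1}-hg^n,\qquad u^n(0)=u^n(1)=0,
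\end{equation}
and set $v^n=v^{n-1}+hq^n$. Then $v^n_x=b^n-f^n$.

The usual implicit scheme has $hb^n=\int_0^{R^n}s^2\,d\eta$. We have frozen one factor $s$ at the end of the step. This is what makes Lemma \ref{lem:Q} exact.

\begin{lem}\label{lem:step}
Suppose that $\xi^{n-1}(x,\cdot)\in\Lambda_{a_1}$ and $\|b^{n-1}\|_2+\|q^{n-1}\|_2\le E$. For $h\le h_0(E)$, problem \eqref{eq:scheme} has a solution with $u^n\in W^{2,\infty}(0,1)$, $|u^n|<a$ and $h\|p^n\|_\infty\le C(E)\sqrt h$.
\end{lem}
\begin{proof}
Fix $x$ and $\sigma$, and let $\omega(R)=\int_0^Rs|\eta'|\,dr$. By Lemma \ref{lem:k},
\[
(s\omega)'=\tk\omega+s^2|\eta'|\ge k\omega+(1-C\omega)|\eta'| .
\]
So there is $\delta\in(0,a-a_1)$ such that the two curves $R\mapsto(\eta,\sigma s\omega)$, $\sigma=\pm1$, form a connected monotone graph over $|\eta-u^{n-1}|\le\delta$. Each of its points other than $(u^{n-1},0)$ determines $R$. Continuing it by half-lines of slope $1$, we get a maximal monotone graph $\beta(x,\cdot)$ with $|\zeta|\le|\beta(x,u^{n-1}+\zeta)|\le C|\zeta|$.

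Minimization of a convex functional on $H^1_0$ now gives $u^n$ and a bounded measurable $hb^n\in\beta(x,u^n)$ satisfying \eqref{eq:scheme}. Multiplying by $p^n$ we find
\begin{equation}\label{eq:test}
\int_0^1\big[(b^n-b^{n-1})p^n+(q^n-q^{n-1})q^n\big]dx=h\int_0^1g^np^n\,dx .
\end{equation}
Since $b^np^n\ge(p^n)^2$, this yields $\|p^n\|_2+\|q^n\|_2\le C(E)$. Hence
\[
\|hp^n\|_\infty^2\le2\|hp^n\|_2\|q^n-q^{n-1}\|_2\le C(E)h .
\]
For small $h$ this is less than $\delta^2$, so the half-lines are not used.
\end{proof}

We introduce the gradient variables
\[
Q^n_\pm=q^n\pm\pi^n,\qquad Z^n=|q^n|+|\pi^n|=\max\{|Q^n_+|,|Q^n_-|\},\qquad M_n=\|Z^n\|_\infty .
\]
Let $\alpha=s^{n-1}$ in a continuation and $\alpha=1$ in a turn. In both cases
\begin{equation}\label{eq:sn}
s^n=\alpha+\int_{A^n}\tk\,dr .
\end{equation}

\begin{lem}\label{lem:Q}
For $n\ge1$ the function $\pi^n$ is Lipschitz and vanishes at $x=0,1$. For a.e.\ $x$,
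\begin{align}
h\pi^n_x&=\alpha(q^n-q^{n-1})+\int_{A^n}(\tk q^n-k\mu^{n-1})\,dr,\label{eq:pi}\\
\pm h\partial_xQ^n_\pm&=\alpha(Q^n_\pm-q^{n-1})\mp b^{n-1}+\int_{A^n}(\tk Q^n_\pm-k\mu^{n-1})\,dr\mp hg^n.\label{eq:Q}
\end{align}
In a continuation, the first two terms on the right of \eqref{eq:Q} add up to $s^{n-1}(Q^n_\pm-Q^{n-1}_\pm)$.
\end{lem}
\begin{proof}
Let $\sigma=\sigma^n$. For all but countably many values $\zeta$ between $u^{n-1}$ and $u^n$ there is a single $R$ with $\eta(R)=\zeta$, and then
\[
s(R)=1+\int_{\{\sigma\eta(r)<\sigma\zeta\}}k_\sigma(r,\zeta-\sigma r)\,dr .
\]
Integrating in $\zeta$ we obtain
\[
h\pi^n=u^n-u^{n-1}+\int_0^a\int_{\xi^{n-1}(r)}^{\xi^n(r)}k_\sigma(r,y)\,dy\,dr .
\]
So $\pi^n$ is Lipschitz. We differentiate on the open sets $\{\pm p^n>0\}$, using Lemma \ref{lem:mem} i) and
\begin{equation}\label{eq:kint}
\int_0^{R^n}k_\sigma(r,\xi^n(r))\,dr=s^n-1 .
\end{equation}
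The result is $h\pi^n_x=s^nq^n-q^{n-1}-\int_0^{R^n}k\mu^{n-1}dr$. In a continuation, the integral over $(0,R^{n-1})$ equals $(s^{n-1}-1)q^{n-1}$. With \eqref{eq:sn} this proves \eqref{eq:pi} where $p^n\neq0$. On $\{p^n=0\}$ both sides of \eqref{eq:pi} vanish a.e. Finally, \eqref{eq:Q} follows from \eqref{eq:scheme}, \eqref{eq:pi} and $b^n=s^n\pi^n$.
\end{proof}

\begin{prop}\label{prop:max}
For $n\ge1$,
\[
M_n\le M_{n-1}+h\|g^n\|_\infty+\esssup_x\int_{A^n}\big(k|\mu^{n-1}|-\tk M_n\big)^+dr .
\]
\end{prop}
\begin{proof}
Suppose not, and let $Z^n(x_0)=M_n$. Equations \eqref{eq:pi}, \eqref{eq:Q} are unchanged when $q,\pi,b,\mu,g$ all change sign, so we may assume $q^n(x_0)\ge0$. If $Y$ is continuous and $Y(x_0)=M_n$, then a.e.\ near $x_0$
\[
\alpha(Y-M_{n-1})+\int_{A^n}(\tk Y-k\mu^{n-1})\,dr-h|g^n|>0 .
\]
In a turn, $\mp b^{n-1}\ge0$ where $\pm\pi^n>0$. Hence \eqref{eq:Q} shows that
\[
Q^n_\pm(x_0)=M_n\quad\Longrightarrow\quad\pm\partial_xQ^n_\pm>0\ \text{ a.e.\ on }\{\pm\pi^n>0\}\text{ near }x_0 .
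\]
If $\pi^n(x_0)\ne0$, then $x_0$ is an interior point and this contradicts maximality. If $\pi^n(x_0)=0$, then $q^n=Q^n_\pm=M_n$ at $x_0$. By \eqref{eq:pi}, $\pi^n$ is strictly increasing near $x_0$. So $Q^n_+>M_n$ to the right of $x_0$ and $Q^n_->M_n$ to its left. At least one side lies in $[0,1]$, which is again a contradiction.
\end{proof}

\begin{rmk}
If $\psi$ is independent of $y$ in $\T$, as in \cite{BM2}, then $\tk=k$. For $f=0$ the quantity $\max\{M_n,\sup|\mu^n|\}$ is then nonincreasing.
\end{rmk}

We also need integral versions of this principle. Let $\Phi(\zeta)=|\zeta|^j$ with an integer $j\ge2$. Put $\kappa^n(r)=k_{\sigma^m}(r,\xi^n(r))$, where $m\le n$ is the last step engaging $r$, and $\kappa^n(r)=0$ if there is none. Define
\begin{align*}
e^n_\pm&=s^n\Phi(Q^n_\pm)+\int_{R^n}^a\kappa^n\Phi(\mu^n)\,dr,\\
\Pi^n_\pm&=-(j-1)\tk\,\Phi(Q^n_\pm)+k\mu^{n-1}\Phi'(Q^n_\pm)-\kappa^{n-1}\Phi(\mu^{n-1}).
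\end{align*}
On $\As^n$ we have $\tk=k=\kappa^{n-1}$, so convexity of $\Phi$ gives
\begin{equation}\label{eq:same}
\Pi^n_\pm\le0\ \text{ on }\As^n;\qquad\text{for }j=2,\quad\Pi^n_++\Pi^n_-\le-2k(\pi^n)^2\ \text{ on }\As^n .
\end{equation}
Let $\varepsilon\in(0,1]$ be such that $s\le1/\varepsilon$ always. We call weights $\lambda_\pm\in[1,1+\varepsilon]$ \emph{admissible}. It is essential that the next lemma allows different weights for the two families.

\begin{lem}\label{lem:ent}
For admissible weights, $n\ge1$ and a.e.\ $x$,
\begin{equation}\label{eq:ent}
\sum_\pm\lambda_\pm\big(e^n_\pm-e^{n-1}_\pm\mp h\partial_x\Phi(Q^n_\pm)\big)\le\int_{A^n}\sum_\pm\lambda_\pm\Pi^n_\pm\,dr+Cjh(Z^n)^{j-1}.
\end{equation}
\end{lem}
\begin{proof}
Write $Q_\pm=Q^n_\pm$, and $q_*,\pi_*,s_*$ for the values at step $n-1$. Multiply \eqref{eq:Q} by $\Phi'(Q_\pm)$, and use \eqref{eq:sn} and \eqref{eq:kint}, the latter at step $n-1$. We get
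\[
e^n_\pm-e^{n-1}_\pm\mp h\partial_x\Phi(Q_\pm)=\int_{A^n}\Pi^n_\pm\,dr-d_\pm\pm hg^n\Phi'(Q_\pm).
\]
In a continuation,
\[
d_\pm=s_*\big[\Phi'(Q_\pm)(Q_\pm-Q^{n-1}_\pm)-\Phi(Q_\pm)+\Phi(Q^{n-1}_\pm)\big]\ge0 .
\]
In a turn,
\[
d_\pm=\Phi'(Q_\pm)(Q_\pm-q_*\mp s_*\pi_*)-\Phi(Q_\pm)+s_*\Phi(q_*\pm\pi_*)-(s_*-1)\Phi(q_*),
\]
and it remains to show that $\lambda_+d_++\lambda_-d_-\ge0$.

This expression vanishes for affine $\Phi$. So we may subtract from $\Phi$ its tangent at $q_*$, and assume $\Phi\ge0=\Phi(q_*)$. Put $X_\pm=\mp\pi_*\Phi'(Q_\pm)$. The tangent at $Q_\pm$ lies below $\Phi$ at $q_*$ and at $q_*\pm\pi_*$. This gives, respectively,
\[
d_\pm\ge s_*X_\pm\qquad\text{and}\qquad d_\pm\ge(s_*-1)X_\pm .
\]
Since $\pi^n\pi_*\le0$, we have $X_++X_-\ge0$. If both terms are nonnegative we are done. If, say, $X_+<0$, then
\[
\lambda_+d_++\lambda_-d_-\ge|X_+|\big(s_*-(1+\varepsilon)(s_*-1)\big)\ge0 .\qedhere
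\]
\end{proof}

\begin{lem}\label{lem:side}
Let $Nh\le T+1$. Suppose that for $1\le n\le N$ and all admissible weights the right side of \eqref{eq:ent} is at most $G^n(x)$, where $G^n\ge0$. Then
\[
I_j:=\max_{x\in[0,1]}h\sum_{n=1}^N(Z^n)^j\le C\mathcal M,\qquad\mathcal M:=\|Z^0\|_j^j+\sum_{n=1}^N\int_0^1G^n\,dx .
\]
\end{lem}
\begin{proof}
Let $F_\pm=h\sum_{n=1}^N\Phi(Q^n_\pm)$. At $x=0,1$ we have $Q^n_+=Q^n_-$. Integrating \eqref{eq:ent} with $\lambda_\pm=1$ gives $\int(e^n_++e^n_-)\le2\mathcal M$ for every $n$, and hence $\int(F_++F_-)\le C\mathcal M$.

Put $D_\pm=(1+\varepsilon)F_\pm-F_\mp$. Sum \eqref{eq:ent} over $n$ with the weights $(1+\varepsilon,1)$, and then with $(1,1+\varepsilon)$. For $x<x'$ this gives
\[
D_+(x)\le D_+(x')+C\mathcal M,\qquad D_-(x')\le D_-(x)+C\mathcal M .
\]
Averaging the first inequality in $x'$ yields $D_-(0)=D_+(0)\le C\mathcal M$. By the second, $D_-\le C\mathcal M$ everywhere. Then $D_+(1)=D_-(1)\le C\mathcal M$, and so $D_+\le C\mathcal M$ everywhere. We conclude because $D_++D_-=\varepsilon(F_++F_-)$.
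\end{proof}

\section{The Lipschitz estimate and existence}\label{S4}

Up to Proposition \ref{prop:lip} we assume (C) and take $h$ small. We stop the scheme at the first index $N$ such that $Nh\ge T$ or $\|u^N\|_\infty>a_1$. Put
\[
\E_n=\int_0^1\big(b^np^n+(q^n)^2\big)dx,\qquad\text{so that}\quad\E_0=\|v_0'+f(\cdot,0)\|_2^2+\|u_0'\|_2^2 .
\]

\begin{lem}\label{lem:L3}
The scheme is defined up to step $N$, and $Nh\ge c$. Moreover
\begin{equation}\label{eq:E}
\E_n^{1/2}\le\E_0^{1/2}+2\int_0^{nh}\|f_t\|_2\,dt,\qquad h\sum_{n=1}^N\|Z^n\|_3^3\le C .
\end{equation}
\end{lem}
\begin{proof}
We claim that
\begin{equation}\label{eq:cubic}
\tfrac12b^np^n+\tfrac12b^{n-1}p^{n-1}-b^{n-1}p^n\ge ch|p^n|^3 .
\end{equation}
In a turn the left side is at least $(p^n)^2/2$, and $h|p^n|\le2a$. In a continuation, with $\gamma^n=b^n/p^n$, it equals
\[
\tfrac12(\gamma^n-\gamma^{n-1})(p^n)^2+\tfrac12\gamma^{n-1}(p^n-p^{n-1})^2 .
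\]
Since $s$ is increasing, $\gamma^n\ge s^ns^{n-1}$ and $\gamma^{n-1}\le(s^{n-1})^2$. Hence $\gamma^n-\gamma^{n-1}\ge s^n-s^{n-1}\ge c|A^n|\ge ch|p^n|/2$. This proves \eqref{eq:cubic}.

From \eqref{eq:test} we now get
\[
\E_n-\E_{n-1}+ch\|p^n\|_3^3\le2h\|g^n\|_2\,\E_n^{1/2}.
\]
This gives the first bound in \eqref{eq:E}, so Lemma \ref{lem:step} applies at each step with the same $E$. It also gives $h\sum_{n\ge1}\|p^n\|_3^3\le C$. Furthermore $\|u^n-u^0\|_\infty^2\le2\|u^n-u^0\|_2\|q^n-q^0\|_2\le Cnh$, whence $Nh\ge c$.

It remains to estimate $q^n$ in $L^3$. Denote by a hat the piecewise affine interpolant in time, and by a bar the one taking the $n$-th value on $((n-1)h,nh]$. Let $J_h$ be the average over $(t-h,t)$. On $D=(0,1)\times(h,Nh)$ we have $\hat q=J_h\bar q$, and therefore
\[
\partial_t\hat q=\partial_x\bar p,\qquad\partial_x\hat q=\partial_t(J_h\hat b)-J_h\bar g .
\]
For small $h$ we have $h\|b^0\|_3^3\le1$, so both derivatives are bounded in $W^{-1,3}(D)$. By Theorem \ref{teo:necas}, $\|\hat q\|_{L^3(D)}^3\le C$. This quantity is comparable to $h\sum_{n=1}^N\|q^n\|_3^3$.
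\end{proof}

The next lemma controls all the gradients stored at reversal points by a single function of $x$.

\begin{lem}\label{lem:B}
There is $B\ge0$ with $\int_0^1B\,dx\le C$ such that, for a.e.\ $x$ and all $n\le N$,
\[
r\,\mu^{n-1}(x,r)^2\le B(x)\qquad\text{for a.e. }r\in\Ao^n .
\]
\end{lem}
\begin{proof}
Let $B=\sum_{n=1}^N\int_{\Ao^n}(\mu^{n-1})^2dr$. The pointwise bound follows from the last statement of Lemma \ref{lem:mem} iii).

Now take $j=2$ and $\lambda_\pm=1$ in \eqref{eq:ent}. On $\Ai^n$ we have $\Pi^n_\pm\le C(\mu^0)^2$, because $\tk\ge c$. On $\Ao^n$ we have $\Pi^n_\pm\le-c(\mu^{n-1})^2+C(Z^n)^2$, because $\kappa^{n-1}\ge c$. We sum over $n$ and integrate in $x$, using \eqref{eq:same} and $|\Ao^n|\le hZ^n$:
\[
c\int_0^1B\,dx\le C\|Z^0\|_2^2+C\int_0^1\!\!\int_0^a(\mu^0)^2dr\,dx+Ch\sum_{n=1}^N\big(\|Z^n\|_3^3+\|Z^n\|_1\big).
\]
The right side is bounded by Lemma \ref{lem:L3}.
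\end{proof}

\begin{lem}\label{lem:exp}
There is $\delta>0$, independent of $h$, such that $h\sum_{n=1}^N\exp(\delta Z^n(x))\le C$ for all $x$.
\end{lem}
\begin{proof}
We estimate $\Sigma=\sum_\pm\lambda_\pm\Pi^n_\pm$, writing $Z=Z^n$, $\mu=\mu^{n-1}$ and $\kappa=\kappa^{n-1}$. Since $\tk\ge c$,
\[
\Sigma\le-c(j-1)Z^j+Cj|\mu|Z^{j-1}.
\]
Hence $\Sigma\le0$ unless $Z\le C|\mu|$. In particular $\Sigma\le C^j|\mu^0|^j$ on $\Ai^n$.

On $\Ao^n$, Lemma \ref{lem:k} gives $|k-\kappa|+|\tk-\kappa|\le Cr$. If $k$ and $\tk$ are replaced by $\kappa$, then $\Pi^n_\pm$ becomes nonpositive. So, where $Z\le C|\mu|$,
\[
\Sigma\le Cjr\big(Z^j+|\mu|Z^{j-1}\big)\le Cjr\mu^2Z^{j-2}\le CjB(x)Z^{j-2}.
\]
Recalling \eqref{eq:same} and $|\Ao^n|\le hZ$, we can apply Lemma \ref{lem:side} with
\[
G^n=C^j\int_{\Ai^n}|\mu^0|^jdr+Cjh(1+B)(Z^n)^{j-1}.
\]
Since $\int B\le C$, we obtain
\begin{equation}\label{eq:rec}
I_j\le C\|Z^0\|_j^j+C^j\int_0^1\!\!\int_0^a|\mu^0|^jdr\,dx+CjI_{j-1}\le C_0^j+C_0jI_{j-1}.
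\end{equation}
Here $I_1$ is defined by the same formula as $I_j$, and $I_1\le CI_2^{1/2}$. So the case $j=2$ bounds $I_1$ and $I_2$. Dividing \eqref{eq:rec} by $C_0^jj!$ and iterating gives $I_j\le C\,C_0^jj!$. We take $\delta=1/(2C_0)$.
\end{proof}

\begin{rmk}\label{rmk:H1}
For small $h$, the bounds in Lemmas \ref{lem:L3} and \ref{lem:B} and the bound on $I_2$ depend on the initial data only through $a_0$ and the $L^2$ norms of $u_0'$, $v_0'$ and $\partial_x\xi_0$.
\end{rmk}

\begin{prop}\label{prop:lip}
$M_n\le C$ for all $n\le N$.
\end{prop}
\begin{proof}
For $L\ge1$ we have $\delta Z\le\log L+e^{\delta Z}/L$. Let $r\in\Ao^n$ be last engaged at step $m$, and put $\tau=(n-m)h$. By Lemmas \ref{lem:mem} iii) and \ref{lem:exp},
\[
2r\le|u^n-u^m|\le h\sum_{l=m+1}^nZ^l\le C\Big(\tau\log L+\frac1L\Big).
\]
Together with Lemma \ref{lem:k}, this gives constants $C_1,C_2$ such that
\begin{equation}\label{eq:delay}
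k\le e^{C_1r}\tk,\qquad C_1r\le C_2\Big(\tau\log L+\frac1L\Big)\quad\text{for all }L\ge1 .
\end{equation}

Let $\ell_n=\ell_0e^{Knh}$ and $L_n=e^{\ell_n}$, where $K\ge2C_2$ and $\ell_0\ge\max\{1,2C_1a\}$. We take $\ell_0$ so large that $L_0\ge M_0$ and $L_0\ge e^{C_1a}\sup|\mu^0|$. We prove by induction that $M_n\le L_n$. Suppose that this holds before step $n$ and that $M_n>L_n$.

The integrand in Proposition \ref{prop:max} vanishes on $\Ai^n$, by the choice of $L_0$. It vanishes on $\As^n$, where $k=\tk$ and $|\mu^{n-1}|\le L_{n-1}$. On $\Ao^n$ we have $|\mu^{n-1}|\le L_m$ and
\[
\ell_n-\ell_m=\ell_n(1-e^{-K\tau})\ge\tfrac12\ell_n\min\{K\tau,1\}\ge\min\{C_2\tau\ell_n,\,C_1a\}.
\]
By \eqref{eq:delay} with $L=L_n$, and since $r\le a$, it follows that $C_1r\le\ell_n-\ell_m+C_2/L_n$. Hence
\[
e^{C_1r}L_m\le L_ne^{C_2/L_n}\le L_n+e^{C_2}.
\]
So on $\Ao^n$ the integrand is at most $\tk e^{C_2}$. As $|\Ao^n|\le hM_n$ and $M_n\ge1$, Proposition \ref{prop:max} gives
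\[
M_n\le L_{n-1}+C_3hM_n ,
\]
with $C_3$ independent of $K$ and $\ell_0$. If $K\ge2C_3$ and $C_3h\le1/2$, then $M_n\le e^{Kh}L_{n-1}\le L_n$. This is a contradiction.
\end{proof}

\begin{teo}\label{teo:ex}
Let the data be Lipschitz and $a_0<a_1<a$.
\begin{enumerate}[i)]
\item For some $T_0>0$ there is a Lipschitz solution on $\Omega_{T_0}$ with $|u|\le a_1$.
\item Assume {\rm(C)} and let $T>0$. There are $T'\in(0,T]$ and a Lipschitz solution on $\Omega_{T'}$ with $|u|\le a_1$, such that $T'=T$ or $\|u(T')\|_\infty=a_1$. It satisfies
\begin{equation}\label{eq:sup}
\|u(t)\|_\infty\le\tfrac12\E_0^{1/2}+\int_0^t\|f_t\|_2\,dt' .
\end{equation}
\end{enumerate}
\end{teo}
\begin{proof}
We first bound $M_n$ for a short time, without (C). Let
\[
\bar M_n=\max\{1,\sup|\mu^0|,M_0,\dots,M_n\},
\]
so that $|\mu^n|\le\bar M_n$. If $M_n>\bar M_{n-1}$, the integrand in Proposition \ref{prop:max} is at most $C|\eta'|M_n$. Thus
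\[
M_n\le\bar M_{n-1}+Ch+Ch\|p^n\|_\infty M_n .
\]
Suppose that $\bar M_{n-1}\le2\bar M_0$ and $2\bar M_0(n-1)h\le a_1-a_0$. Then Lemma \ref{lem:step} applies and $h\|p^n\|_\infty\le C\sqrt h$. For small $h$ we get first $M_n\le3\bar M_0$, and then $\bar M_n\le\bar M_{n-1}+Ch$. So there is $T_0>0$ such that the scheme is defined, with $M_n\le2\bar M_0$ and $|u^n|\le a_1$, for $n\le N=\lceil T_0/h\rceil$. In case ii), $M_n\le C$ up to the stopping index $N$ by Proposition \ref{prop:lip}.

Next we check consistency, in both cases. By Lemma \ref{lem:mem}, $\sum_n|\Ai^n\cup\Ao^n|\le C$, and for $j=2$ the functions $\Pi^n_\pm$ are bounded. So \eqref{eq:ent} with $\lambda_\pm=1$ and \eqref{eq:same} give
\[
\sum_{n=1}^N\int_0^1(\pi^n)^2|A^n|\,dx\le C .
\]
The increment of $u^n+W(\xi^n)$ at step $n$ is $\int_{A^n}s^2\,d\eta$. On the interval $A^n$ we have $|s-s^n|\le C|A^n|$, so this increment differs from $hb^n$ by at most $Ch|p^n||A^n|$. By the Cauchy--Schwarz inequality, for $n\le N$,
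\begin{equation}\label{eq:cons}
\Big\|u^n+W(\xi^n)-u_0-w_0-h\sum_{l=1}^n(v^l_x+f^l)\Big\|_1\le Ch\sqrt N\le C\sqrt h .
\end{equation}

The piecewise affine interpolants of $u^n$ and $v^n$ are equi-Lipschitz. Along a subsequence, $Nh$ converges and they converge uniformly to Lipschitz functions $u,v$. The curve $\xi^n$ is the memory generated at time $nh$ by the interpolant of $u^n$. By \eqref{eq:contr}, these curves converge uniformly to the memory generated by $u$. Passing to the limit in \eqref{eq:cons} and in $v^n-v^{n-1}=hu^n_x$, we obtain \eqref{eq:P}.

In case ii) we put $T'=\lim Nh$, and the alternative follows from the definition of $N$. The bound \eqref{eq:sup} follows from \eqref{eq:E} and $\|u^n\|_\infty\le\frac12\|q^n\|_2$.
\end{proof}

\section{Uniqueness}\label{S5}

We now compare an arbitrary weak solution with a Lipschitz one. The weak solution need not be bounded, and its Relays need not be described by a memory curve.

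\begin{teo}\label{teo:ws}
Let $(\bar u,\bar v)$ be a Lipschitz solution on $\Omega_T$ whose memory $\bar\xi$ stays in $\Lambda_{a_1}$, $a_1<a$, and let $\bar z=z_{\bar\xi}$. Let $(u,v,z)$ be a weak solution with the same $f$ and possibly different initial data. Put
\[
H(t)=\frac12\|u-\bar u\|_2^2+\frac12\|v-\bar v\|_2^2+\int_0^1\!\!\int_\PP|\bar\xi-y|\,|z-\bar z|\,d\nu\,dx ,
\]
with $H(0)$ computed from the data. Then $H(t)\le H(0)\exp(Ct\sup|\bar u_t|)$ for a.e.\ $t$, where $C$ depends only on $\psi$, $a$ and $a_1$.
\end{teo}
\begin{proof}
Write $[\,\cdot\,]$ for the increment between the times $0$ and $t$. In Definition \ref{def:weak} take $\phi=\bar u$ and $\chi=\bar v$, multiplied by a cut-off in time. For a.e.\ $t$ we obtain
\[
\Big[\int_0^1\big((u+w)\bar u+v\bar v\big)dx\Big]=\iint_{\Omega_t}\big(w\bar u_t-u\bar w_t+f(u+\bar u)\big).
\]
Also $\frac12[\|\bar u\|_2^2+\|\bar v\|_2^2]=\iint_{\Omega_t}\bar u(f-\bar w_t)$. Combining these with \eqref{eq:energy},
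\begin{multline}\label{eq:rel}
\frac12\big[\|u-\bar u\|_2^2+\|v-\bar v\|_2^2\big]\\
\le\int_0^1\!\!\int_\PP\Big([z\bar u]-\int_0^tz\bar u_t\,dt'-\Psi_\rho(z;t)\Big)d\nu\,dx+\iint_{\Omega_t}(u-\bar u)\bar w_t .
\end{multline}
Since $|\bar u-\bar\xi|\le r$, the Stieltjes integral $\int_0^t(\bar u-\bar\xi)\,dz$ is at most $r\Var_{[0,t]}z$. Integrating by parts, and using $[\bar z(\bar\xi-y)]=\int_0^t\bar z\bar\xi_t\,dt'$, we bound the inner bracket in \eqref{eq:rel} by
\[
[z(\bar\xi-y)]-\int_0^tz\bar\xi_t\,dt'=-\big[|\bar\xi-y|\,|z-\bar z|\big]-\int_0^t(z-\bar z)\bar\xi_t\,dt' .
\]
With $\zeta=u-\bar u$ we thus have
\[
[H]\le\iint_{\Omega_t}\int_0^{a_1}\bar\xi_t\Big\{\psi(r,\bar\xi)\zeta-\frac12\int_\R(z-\bar z)\psi\,dy\Big\}dr .
\]

Where $\bar\xi_t>0$ we have $\bar\xi=\bar u-r$. Condition ii) of Definition \ref{def:weak} then gives $z\ge\sgn(u-r-y)=\sgn(\bar\xi+\zeta-y)$. Where $\bar\xi_t<0$ it gives the opposite inequality. In both cases the integrand is at most
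\[
\bar\xi_t\int_{\bar\xi}^{\bar\xi+\zeta}\big(\psi(r,\bar\xi)-\psi(r,y)\big)dy .
\]
Since $r+|\bar\xi|\le a_1<a$, assumption (H) gives $|\psi(r,\bar\xi)-\psi(r,y)|\le C|\bar\xi-y|$ for all $y\in\R$. So this term is at most $C|\bar u_t|\zeta^2$, and Gronwall's lemma ends the proof.
\end{proof}

We can now state the main result of the paper.

\begin{teo}\label{teo:main}
Let the data be Lipschitz. There are a maximal time $T^*\in(0,\infty]$ and a pair $(u,v)$ which, for every $T<T^*$, is a Lipschitz solution on $\Omega_T$ with $\max|u|<a$. Every weak solution with the same data coincides with it for $t<T^*$. If the loops are strictly convex in $[-a,a]$, then moreover:
\begin{enumerate}[i)]
\item $T^*=\infty$ or $\sup_{t<T^*}\|u(t)\|_\infty=a$;
\item every weak solution on $\Omega_T$ with $\esssup|u|<a$ is a Lipschitz solution, and it is the only weak solution with its data;
\item $T^*=\infty$ whenever
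\begin{equation}\label{eq:small}
\frac12\Big(\|u_0'\|_2^2+\|v_0'+f(\cdot,0)\|_2^2\Big)^{1/2}+\int_0^\infty\|f_t\|_2\,dt<a .
\end{equation}
\end{enumerate}
\end{teo}
\begin{proof}
Let $T^*$ be the supremum of the times $T$ for which there is a Lipschitz solution on $\Omega_T$ with $\max|u|<a$. It is positive by Theorem \ref{teo:ex} i). By Theorem \ref{teo:ws}, these solutions agree with each other and with every weak solution.

Suppose that i) fails. Choose $T>T^*$, and $a_1<a$ larger than $a_0$ and than $\sup_{t<T^*}\|u(t)\|_\infty$. Theorem \ref{teo:ex} ii) gives a solution up to a time $T'$, and $T'\le T^*$ by maximality. Hence $\|u(T')\|_\infty=a_1$, which contradicts the choice of $a_1$ by continuity.

For ii), statement i) forces $T^*>T$. For iii), choose $a_1\in(a_0,a)$ larger than the left side of \eqref{eq:small}. Then \eqref{eq:sup} gives $T'=T$ for every $T$.
\end{proof}

\section{Non-uniqueness without convexity}\label{S6}

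\begin{teo}\label{teo:non}
Suppose that $\K_+$ or $\K_-$ is negative at some point of $\T$. Then there are Lipschitz data and a smooth $f$ for which $T^*=1/8$ and \eqref{eq:P} has uncountably many weak solutions on $\Omega_{1/4}$. They have pairwise different components $u$, and they satisfy $|u|\le a_0<a$ and $|z|=1$.
\end{teo}
\begin{proof}
By symmetry and continuity we may assume $\K_+(r_0,y_0)<0$ at an interior point of $\T$. Let $m=y_0-r_0$, $u_r=y_0+r_0$ and $r_0+|y_0|<a_0<a$. For $|u|\le a_0$ put
\[
\xi[u]=P_uP_mP_{a_0}0\in\Lambda_{a_0},\qquad\Gamma(u)=u+W(\xi[u]).
\]
On $[m,a_0]$ the function $\Gamma$ is the ascending branch leaving $m$. So $\Gamma'\ge1$, and $\Gamma''\le-c$ near $u_r$. Let $u_l=u_r+d$ with $d>0$ small. The speed $\lambda(u)=\Gamma'(u)^{-1/2}\le1$ is strictly increasing on $[u_r,u_l]$. Put $V(u)=-\int_{u_r}^u\sqrt{\Gamma'}$ and $v_l=V(u_l)$.

\textbf{Before the shock.} For $x\in[\frac14,\frac34]$ and $t<\frac18$ we take the centered compression wave
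\[
\lambda(u)=\frac{x-1/2}{t-1/8},
\]
continued by $u_l$ on its left and by $u_r$ on its right. We set $v=V(u)$, $\xi=\xi[u]$ and $f=0$. The equations hold, and so does the hysteresis relation, because $u$ is nondecreasing in $t$.

For $x\notin[\frac14,\frac34]$ and all $t$ we take $u=U(x)$ and $\xi=\xi[U(x)]$. Here $U$ is smooth, $|U|\le a_0$, $U(0)=U(1)=0$, $U=u_l$ near $\frac14$ and $U=u_r$ near $\frac34$. We set $f=-tU''$, with $v=v_l+tU'$ on the left and $v=tU'$ on the right. Altogether we have a Lipschitz solution for $t<\frac18$, which forms a jump at $(\frac12,\frac18)$.

\textbf{After the shock.} Let $\theta\in[d^{5/2},2d^{5/2}]$ and $u_*=u_l-\theta$. For $t>\frac18$ we use, from left to right, the states
\[
(u_l,v_l,\xi[u_l]),\quad(u_*,v_*,P_{u_*}\xi[u_l]),\quad(u_*,v_*,P_{u_*}\xi[u_*+\delta]),\quad(u_r,0,\xi[u_r]),
\]
where $v_*$ and $\delta>0$ are to be chosen. They are separated by three lines from $(\frac12,\frac18)$, with negative, zero and positive speed. The Rankine--Hugoniot conditions for a jump of speed $\lambda$ are
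\[
\lambda[u+w]=-[v],\qquad\lambda[v]=-[u].
\]
They hold on the stationary line. On the moving lines we let $[\,\cdot\,]$ denote the later state minus the earlier one.

On the left line $[u]=-\theta$ and $-C\theta^2\le[w]\le0$. The conditions determine $v_*=v_l-\theta+O(\theta^2)$. On the right line they reduce to
\begin{equation}\label{eq:RH}
\frac{v_*^2}{d-\theta}-\big(\Gamma(u_*)-\Gamma(u_r)\big)=2\nu\{m<\rho_1<u_*<\rho_2<u_*+\delta\}.
\end{equation}
We have $V(u_*)^2/(d-\theta)=\Gamma(u_*)-\Gamma(u_r)+O(d^3)$, and $|v_*|-|V(u_*)|$ lies between $c\theta$ and $C\theta$. So for small $d$ the left side of \eqref{eq:RH} lies between $c\theta$ and $C\theta$. The right side is continuous in $\delta$ and comparable to $\delta$. Hence \eqref{eq:RH} has a solution $\delta=O(\theta)$. Both moving lines have $c\le|\lambda|\le1$, so they stay in $[\frac38,\frac58]$ for $t\le\frac14$. Conditions i) and ii) of Definition \ref{def:weak} now hold with $z=z_\xi$.

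\textbf{The energy inequality.} Away from the jumps the energy balance is exact, and the stationary line does not contribute. Let $\langle u\rangle$ be the mean of the two values of $u$ at a moving jump. By the Rankine--Hugoniot conditions, such a jump changes the left side minus the right side of \eqref{eq:energy} by
\[
\int_\PP\Big((\rho_2-\langle u\rangle)[z]^+-(\rho_1-\langle u\rangle)[z]^-\Big)d\nu
\]
per unit length swept. For the left line this is $O(\theta^3)$. For the right line it is
\[
\int_{u_r}^{u_*}(\zeta-\langle u\rangle)(\Gamma'(\zeta)-1)\,d\zeta+O(d\theta)\le-cd^3+O(d^{7/2}),
\]
where the error comes from the Relays in \eqref{eq:RH}. For small $d$ the total is negative, so \eqref{eq:energy} holds. Different values of $\theta$ give different functions $u$.
\end{proof}

\section{Data in $H^1$}\label{S7}

The constant in Theorem \ref{teo:ws} involves a Lipschitz norm. Under (C) a weaker norm is enough, because the Preisach operator is then monotone up to a lower order term.

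\begin{lem}\label{lem:mono}
Assume {\rm(C)}. For $i=1,2$ let $u_i\in H^1(0,T)$ satisfy $|u_i|\le a$ and $\int_0^T\dot u_i^2\,dt\le K$. Let $w_i=\F[u_i,\xi_i]$, with $\xi_i\in\Lambda_a$ and $\xi_i(0)=u_i(0)$. Then
\[
\int_0^T(u_1-u_2)(\dot w_1-\dot w_2)\,dt\ge-C\int_0^a(\xi_1-\xi_2)^2dr-CK\int_0^T(u_1-u_2)^2dt ,
\]
where $C$ depends only on $\psi$ and $a$.
\end{lem}
\begin{proof}
We use the setting of Lemma \ref{lem:mem}, with $x$ as an interpolation parameter. Let $h=T/N$ and
\[
u^n=xu_1(nh)+(1-x)u_2(nh),\qquad\xi^0=x\xi_1+(1-x)\xi_2 .
\]
Then $q^n=(u_1-u_2)(nh)$ does not depend on $x$, and $h\sum(p^n)^2\le K$. Put $\mathcal N^n=\int_0^a\psi(r,\xi^n)(\mu^n)^2dr$. We have $\psi(r,\xi^{n-1})=2sk$ and $\int_0^{R^n}\psi(r,\xi^n)\,dr=(s^n)^2-1=\int_0^{R^n}2s\tk\,dr$. Hence, with $q=q^n$ and $\mu=\mu^{n-1}$,
\[
2q\,\partial_x\big(W(\xi^n)-W(\xi^{n-1})\big)=\mathcal N^n-\mathcal N^{n-1}+\int_0^{R^n}X\,dr,\qquad X=2s(\tk q^2-2kq\mu+k\mu^2).
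\]
Outside $\Ai^n\cup\Ao^n$ we have $\tk=k$, so $X\ge0$. Lemma \ref{lem:k} gives in general
\begin{equation}\label{eq:X}
X\ge-Cr\mu^2\qquad\text{and}\qquad X\ge cr\mu^2-Crq^2 .
\end{equation}
The first bound comes from minimizing in $q$, and the second from $X\ge c(q-\mu)^2-Crq^2$ and $r\le a$. In particular the sets $\Ai^n$ together contribute at least $-C\int(\mu^0)^2dr$.

Call a pair $(n,r)$ with $r\in\Ao^n$ \emph{fast} if $r|p^n|>\Theta K$, and \emph{slow} otherwise, where $\Theta$ is a large constant. For fixed $x$, group the pairs according to the finitely many values of $\mu$. Let $\bar r$ be the essential supremum of $r$ in a group. By Lemma \ref{lem:mem} iii), the sum $\sum_n\int r\,dr$ over the group is at least $\bar r^2/2$. Over its fast pairs the same sum is at most
\[
\sum_n\frac{\bar r^2|p^n|}{\Theta K}\,\frac{h|p^n|}2\le\frac{\bar r^2}{2\Theta}.
\]
We use the first bound of \eqref{eq:X} on fast pairs and the second on slow pairs. For large $\Theta$, the terms in $\mu^2$ have a nonnegative sum in each group. For fixed $n$, the integral of $r$ over slow pairs is at most $\Theta Kh/2$. Summing over $n$ and integrating in $x$, we arrive at
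\[
\sum_{n=1}^Nq^n\Big[W(\xi^n)-W(\xi^{n-1})\Big]_{x=0}^{x=1}\ge-C\int_0^a(\xi_1-\xi_2)^2dr-CKh\sum_{n=1}^N(q^n)^2 .
\]
We sum by parts and let $h\to0$, using \eqref{eq:contr}.
\end{proof}

\begin{teo}\label{teo:H1}
Assume {\rm(C)}. Let $u_0,v_0\in H^1(0,1)$ and $\xi_0\in H^1(0,1;L^2(0,a))$ satisfy \eqref{eq:data} and \eqref{eq:small}. For every $T$ there is exactly one strong solution on $\Omega_T$ with
\[
|u|\le a,\qquad K:=\esssup_x\int_0^Tu_t^2\,dt<\infty .
\]
If $(u,v)$ and $(\bar u,\bar v)$ are two such solutions with the same $f$, then
\[
\sup_{t\le T}\|(u-\bar u,v-\bar v)(t)\|_2\le C\big(\|(u_0-\bar u_0,v_0-\bar v_0)\|_2+\|\xi_0-\bar\xi_0\|_{L^2}\big),
\]
where $C$ depends only on $\psi$, $a$, $T$ and the two values of $K$.
\end{teo}
\begin{proof}
Subtracting the equations gives
\[
\frac12\Big[\|u-\bar u\|_2^2+\|v-\bar v\|_2^2\Big]_0^t=-\iint_{\Omega_t}(u-\bar u)(w-\bar w)_t .
\]
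Lemma \ref{lem:mono}, applied for a.e.\ $x$, and Gronwall's lemma give the estimate and uniqueness.

For existence, replace the initial data by their piecewise affine interpolants in $x$. These are Lipschitz and satisfy \eqref{eq:data}. They converge in the norms of the statement and uniformly, so they eventually satisfy \eqref{eq:small} with a uniform margin. Theorem \ref{teo:ex} ii) then gives Lipschitz solutions on $\Omega_T$, with a common $a_1$. By \eqref{eq:E} and Remark \ref{rmk:H1}, their first derivatives are bounded in $L^\infty_tL^2_x\cap L^\infty_xL^2_t$. So a subsequence converges uniformly, and weakly in $H^1(\Omega_T)$. By \eqref{eq:contr} the limit is a strong solution, and it has $K<\infty$.
\end{proof}

\appendix
\section{Quoted results}\label{A}

For each $r$, the map $u\mapsto\xi(\cdot,r)$ is the Play operator of radius $r$. The following facts, and the description of the Preisach operator by memory curves, can be found in \cite[Chapter II]{K96}; see also \cite[Chapters III and IV]{V94}.

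\begin{prop}\label{prop:play}
The rule $\xi\mapsto P_u\xi$ extends uniquely from piecewise monotone to continuous inputs in such a way that, for any two inputs and initial curves,
\begin{equation}\label{eq:contr}
|\xi_1-\xi_2|(t,r)\le\max\Big\{|\xi_1-\xi_2|(0,r),\ \max_{[0,t]}|u_1-u_2|\Big\}.
\end{equation}
Inputs with $|u|\le a$ preserve $\Lambda_a$. If $u$ is absolutely continuous, so is $\xi(\cdot,r)$, and for a.e.\ $t$
\begin{equation}\label{eq:play}
|u-\xi|\le r,\qquad(u-\xi)\xi_t=r|\xi_t|,\qquad|\xi_t|\le|u_t| .
\end{equation}
\end{prop}

\begin{teo}[Ne\v{c}as \cite{Ne}]\label{teo:necas}
Let $D\subset\R^2$ be a rectangle. For all $\varphi\in L^3(D)$,
\[
\|\varphi\|_{L^3(D)}\le C\big(\|\varphi\|_{L^1(D)}+\|\nabla\varphi\|_{W^{-1,3}(D)}\big).
\]
By scaling, $C$ is uniform when the side lengths vary in a compact subset of $(0,\infty)$.
\end{teo}

\end{document}
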